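\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs,tabularx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\NG}{\operatorname{NG}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bc}{\mathbf c}
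\newcommand{\eps}{\varepsilon}
\newcommand{\us}{\underline\sigma}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{How Many Samples Does Hidden Confounding Cost?\\
Minimax Bounds for LiNGAM with Latent Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sample complexity of causal discovery in linear non-Gaussian
acyclic models (LiNGAM) with hidden common causes. Suppose that each of $p$
observed variables has at most $\ell\ge1$ hidden parents. Let $\beta$ be a
margin on the causal effects, and let $\nu$ bound from below the distance of
the sub-Gaussian disturbances from the Gaussian law. We prove that recovering
all ancestral relations with error probability $\delta$ takes
\[
 N^\star_{p,\ell}(\beta,\nu,\delta)
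 =e^{\Theta(1/\nu^2)}\,\frac{\log(p/\delta)}{\beta^{4\ell+2}}
\]
observations. For fixed $\ell$ a polynomial-time algorithm attains this bound,
with no restriction on the number of observed parents or on the total number of
hidden variables. For two variables known to be causally linked, finding the
direction takes $e^{\Theta(1/\nu^2)}\beta^{-2\ell-2}\log(1/\delta)$
observations. Without confounding the known answer is
$\nu^{-2}\beta^{-2}\log(1/\delta)$, so one hidden variable turns a polynomial
price for near-Gaussianity into an exponential one. With arbitrarily many
hidden parents the problem remains uniformly learnable, from
$\beta^{-\Theta(1/\nu^2)}\log(p/\delta)$ observations as $\beta\to0$. The upper
bounds count complex zeros of moment generating functions. The lower bounds use
disturbances built from the Airy function.
\end{abstract}

\tableofcontents

\section{Introduction}

Does $X$ cause $Y$, does $Y$ cause $X$, or do both respond to something that
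was never measured? When the relations are linear, the three explanations can
produce the same covariance matrix. LiNGAM separates the first two by assuming
independent non-Gaussian disturbances \cite{Shimizu}. The same assumption also
deals with the third: under a faithfulness condition, the joint law of the
observed variables determines which of them are ancestors of which, even in the
presence of hidden common causes \cite{Hoyer,Saleh}.

These are statements about the population. For two variables and no confounder,
Jin \cite{Jin} recently found the corresponding sample size. If the edge has
strength at least $\beta$, the disturbances are at distance at least $\nu$ from
Gaussian, and the error scales are unknown, it is of order
$\log(1/\delta)/(\beta^2\nu^2)$. In observational studies, however, the absence
of confounders is usually the assumption that is hardest to defend. We ask what
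it costs to drop it.

The cost is large, and it can be computed. With at most $\ell\ge1$ hidden
parents per variable, the ancestral relations among $p$ variables require
\[
 e^{\Theta(1/\nu^2)}\,\frac{\log(p/\delta)}{\beta^{4\ell+2}}
\]
observations. Dimension remains cheap. Each hidden parent multiplies the sample
size by $\beta^{-4}$, or by $\beta^{-2}$ if only the direction of a known edge
is sought. The dependence on $\nu$ changes in kind. At fixed $\beta$, a sample
of size $n$ can exploit non-Gaussianity of order $n^{-1/2}$ when there is no
confounder. With one confounder it needs non-Gaussianity of order
$(\log n)^{-1/2}$.

The exponential factor has a simple origin. One hidden variable gives enough
freedom to match all cumulants of orders two and three between two causal
structures. The structures are then told apart only by higher cumulants of the
disturbances. By Marcinkiewicz's theorem, these cannot all vanish for a
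non-Gaussian law. They can nevertheless be exponentially small: there are laws
with skewness $\nu$ whose cumulant generating function is cubic up to an error
$e^{-c/\nu^2}$.

An optimal method therefore cannot rely on a fixed set of cumulants being
bounded away from zero. We use a different witness of non-Gaussianity. A
sub-Gaussian law at distance $\nu$ from Gaussian has a moment generating
function with a complex zero of modulus $O(1/\nu)$. Contour integrals of the
observed cumulant generating function count such zeros, source by source. They
return the moments of a measure whose atoms are the columns of the mixing
matrix and whose weights are \emph{positive integers}. Positive weights cannot
cancel, and integer weights cannot be small. Causal discovery then becomes a
moment problem that linear programs can solve.

\section{Literature review and the remaining gap}

\paragraph{Identifiability with hidden variables.}
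Hoyer, Shimizu, Kerminen and Palviainen \cite{Hoyer} reduced latent-variable
LiNGAM to a canonical form with independent hidden roots and related it to
overcomplete independent component analysis (ICA). The mixing matrix of
overcomplete ICA is identifiable \cite{EK}. Salehkaleybar, Ghassami, Kiyavash
and Zhang \cite{Saleh} deduced that ancestral relations are identifiable under
faithfulness, while the causal effects in general are not. This is why we take
the ancestral relation as the target. Genin \cite{Genin} showed that, without
margins, orientation in this model is statistically undecidable.

\paragraph{Algorithms.}
Wang and Drton \cite{WD} recover graphs in which no parent--child pair is
confounded. Confounded edges are treated with higher cumulants by Chen et al.\
\cite{Chen}, by Schkoda, Robeva and Drton \cite{SRD}, and by Cai and Hara
\cite{CH}. The last two papers test ranks of cumulant matrices and prove
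correctness for generic coefficients and cumulants. They give no uniform sample
bound. Yeredor \cite{Yeredor} and Goyal, Vempala and Xiao \cite{GVX} use
derivatives of the log characteristic function away from the origin for ICA.
Our statistics are contour integrals of such derivatives.

\paragraph{Finite-sample theory.}
Without confounders, Oh, Han and Park \cite{OHP} obtained the optimal
dependence on dimension for a fixed residual-dependence gap, and Jin \cite{Jin}
obtained the bivariate law in terms of $\beta$ and $\nu$. We adopt Jin's
sub-Gaussian source class and measure of non-Gaussianity. With confounders, Yu
and Honorio \cite{YH} give guarantees based on a decomposition of the precision
matrix. Second moments cannot solve our problem, since our hard pairs have
equal covariances. Xiao et al.\ \cite{Xiao} study the gap between
identifiability and estimability for a rotation in equally spaced overcomplete
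ICA. We know of no earlier minimax rate for latent-variable LiNGAM.
Table~\ref{tab:lit} compares the closest results.

\begin{table}[t]
\centering\footnotesize
\caption{Closest results.}\label{tab:lit}
\vspace{4pt}
\begin{tabularx}{\textwidth}{@{}YYYY@{}}
\toprule
Work & Hidden variables & Separation & Guarantee\\
\midrule
Salehkaleybar et al.\ \cite{Saleh} & Allowed & Faithfulness & Identifiability\\
Genin \cite{Genin} & Allowed & No margin & Undecidability\\
Schkoda et al.\ \cite{SRD}, Cai--Hara \cite{CH} & Allowed & Generic cumulants & Asymptotic correctness\\
Oh--Han--Park \cite{OHP} & None & Fixed dependence gap & Optimal in dimension\\
Jin \cite{Jin} & None, $p=2$ & $(\beta,\nu)$ & Minimax rate\\
This paper & Allowed, any $p$ & $(\beta,\nu)$ & Minimax bounds, polynomial time\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Tools taken from elsewhere.}
That a zero-free moment generating function forces approximate normality goes
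back to Marcinkiewicz \cite{Marc}. Sharp quantitative forms are due to Michelen
and Sahasrabudhe \cite{MS} and to Eremenko and Fryntov \cite{EF}. We need only
an elementary sub-Gaussian case. Computing power sums of zeros by contour
integration is classical \cite{DL}. The exponent $4\ell+2$ is the exponent
$4k-2$ for mixtures with $k=\ell+1$ components, found by Heinrich and Kahn
\cite{HK} and by Wu and Yang \cite{WY}. From \cite{WY} we borrow polynomial
comparison of atomic measures and the $\chi^2$ bound by moment matching.

\paragraph{Our contribution.}
The new ingredients are the identity that turns a LiNGAM into an
integer-weighted mixture (Theorem~\ref{thm:identity}), the test built on it
(Section~\ref{sec:algorithm}), and hard pairs whose Hellinger distance is at
once exponentially small in $1/\nu^2$ and of the optimal order in $\beta$
(Sections~\ref{sec:airy} and~\ref{sec:lower}).

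\section{Problem formulation and main theorems}

Fix constants
\begin{equation}\label{eq:fixed}
 K>K_{\rm G}:=\sqrt{8/3},\qquad 0<\us<1,\qquad 0<\overline a<\infty .
\end{equation}
Write $\norm Z_{\psi_2}:=\inf\{r>0:\E e^{Z^2/r^2}\le2\}$. A standard Gaussian
has norm $K_{\rm G}$. Call $Z$ a \emph{source} if $\E Z=0$, $\E Z^2=1$ and
$\norm Z_{\psi_2}\le K$. As in \cite{Jin}, its non-Gaussianity is
\[
 \NG(Z):=\Bigl(\int_\R\abs{\E e^{\ii tZ}-e^{-t^2/2}}^2\,
 \pi^{-1/2}e^{-t^2}\dd t\Bigr)^{1/2}.
\]

A \emph{model} for $X\in\R^p$ is a system
\[
 X=BX+\operatorname{diag}(\sigma)Z+\Lambda L .
\]
The coordinates of $S=(Z,L)\in\R^{p+h}$ are independent sources. The number $h$
of hidden variables is finite but unrestricted. The graph on $[p]$ with an edge
$i\to j$ whenever $B_{ji}\ne0$ is acyclic. Put
\[
 \Theta:=[\operatorname{diag}(\sigma),\Lambda],\qquad A:=(I-B)^{-1}\Theta,
 \qquad \cI(i):=\{k:\Theta_{ik}\ne0\}.
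\]
Then $X=AS$. The \emph{inputs} $\cI(i)$ of $i$ are its own disturbance and its
hidden parents. Write $i\prec j$ if there is a directed path from $i$ to
$j\ne i$. An edge is \emph{covering} if it is the only directed path between
its endpoints. The relation $\prec$ is the transitive closure of the covering
edges.

For $0<\beta,\nu\le1$ and $\ell\in\{1,2,\dots,\infty\}$, let
$\cP_{p,\ell}(\beta,\nu)$ be the class of models satisfying the following
conditions for every $i\in[p]$.
\begin{enumerate}[label=(M\arabic*),itemsep=1pt]
\item $\sigma_i\ge\us$, $\Var X_i\le1$, and $\sum_j\abs{B_{ij}}\le\overline a$.
\item $\NG(Z_i)\ge\nu$.
\item $i$ has at most $\ell$ hidden parents.
\item $\abs{A_{jk}}\ge\beta\abs{A_{ik}}$ for every covering edge $i\to j$ and
every $k\in\cI(i)$.
\end{enumerate}
The variance bound in (M1) only fixes the unit of measurement. Hidden variables
may be Gaussian. No density or cumulant condition is imposed.

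Let $N^\star_{p,\ell}(\beta,\nu,\delta)$ be the least $n$ for which some
possibly randomized estimator, given $n$ independent copies of $X$, returns
$\prec$ with probability at least $1-\delta$ under every model of the class.
Define $N^{\rm dir}_\ell(\beta,\nu,\delta)$ in the same way for the models in
$\cP_{2,\ell}(\beta,\nu)$ that have an edge. Throughout, $p\ge2$ and
$0<\delta\le1/100$ are arbitrary.

\begin{theorem}[Ancestral relations]\label{thm:graph}
Let $1\le\ell<\infty$. There are $\beta_0,\nu_0,c,C>0$, depending only on
$\ell$ and \eqref{eq:fixed}, such that for $\beta\le\beta_0$ and $\nu\le\nu_0$,
\[
 e^{c/\nu^2}\,\frac{\log(p/\delta)}{\beta^{4\ell+2}}
 \le N^\star_{p,\ell}(\beta,\nu,\delta)\le
 e^{C/\nu^2}\,\frac{\log(p/\delta)}{\beta^{4\ell+2}} .
\]
The upper bound is attained by an algorithm that is polynomial in $p$ and $n$.
\end{theorem}

\begin{theorem}[Causal direction]\label{thm:dir}
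Let $1\le\ell<\infty$. There are $\beta_0,\nu_0,c,C>0$, depending only on
$\ell$ and \eqref{eq:fixed}, such that for $\beta\le\beta_0$ and $\nu\le\nu_0$,
\[
 e^{c/\nu^2}\,\frac{\log(1/\delta)}{\beta^{2\ell+2}}
 \le N^{\rm dir}_\ell(\beta,\nu,\delta)\le
 e^{C/\nu^2}\,\frac{\log(1/\delta)}{\beta^{2\ell+2}} .
\]
\end{theorem}

\begin{theorem}[Arbitrarily many confounders]\label{thm:inf}
There are $\nu_0,c,C>0$, depending only on \eqref{eq:fixed}, with the following
property. For every $\nu\le\nu_0$ there is $\beta_0(\nu)>0$ such that for
$\beta\le\beta_0(\nu)$,
\[
 \beta^{-c/\nu^2}\log(p/\delta)\le N^\star_{p,\infty}(\beta,\nu,\delta)
 \le\beta^{-C/\nu^2}\log(p/\delta).
\]
For fixed $\nu$, the upper bound is attained by an algorithm that is polynomial
in $p$ and $n$.
\end{theorem}

\begin{remark}[The margin]
For $k=i$, condition (M4) reads $\abs{B_{ji}}\ge\beta$. For hidden $k$, it says
that a hidden parent of $i$ is not cancelled at the child $j$. Some such
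condition is necessary. The system $X_1=\sigma(Z_1+L)$,
$X_2=aX_1-a\sigma L+\sigma Z_2$ has an edge, but exchanging the roles of $Z_1$
and $L$ describes the same law without one. We impose no margin on non-covering
edges or on long paths.
\end{remark}

\begin{remark}[Scope of the bounds]
In Theorems~\ref{thm:graph} and~\ref{thm:dir} the dependence on $\beta$, $p$
and $\delta$ is exact. The dependence on $\nu$ is exact up to the constant in
the exponent, which we do not determine. The estimators know
$(\beta,\nu,\ell,\delta)$ and the constants \eqref{eq:fixed}. ``Polynomial''
means polynomially many arithmetic operations, evaluations of the exponential
function, and linear programs of polynomial size. The degree depends on $\ell$,
or on $\nu$ in Theorem~\ref{thm:inf}.
\end{remark}

\section{Proof outline}

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Lemma~\ref{lem:zero} converts the margin $\nu$ into a complex zero within
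a radius $R\asymp1/\nu$. Lemma~\ref{lem:entire} finds a circle of comparable
radius on which the moment generating function of $X_i$ has modulus at least
$e^{-CR^2}$.
\item Theorem~\ref{thm:identity} expresses integrals over this circle as
moments of an integer-weighted measure $\mu_{i,r}$.
\item Proposition~\ref{prop:est} estimates these moments with error
$e^{CR^2}\sqrt{\log(p/\delta)/n}$.
\item Propositions~\ref{prop:upper} and~\ref{prop:upperdir} show that moment
accuracy $\beta^{2\ell+1}$ reveals ancestry, and that accuracy
$\beta^{\ell+1}$ reveals direction, up to powers of $R$.
\item Section~\ref{sec:airy} builds sources with an almost cubic cumulant
generating function. Section~\ref{sec:lower} arranges them along finite
difference schemes to obtain the hard pairs.
\end{enumerate}

\paragraph{Notation map.}
The product $y\cdot z$ is bilinear, also on complex vectors. Zeros are counted
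with multiplicity.
\begin{center}\small
\begin{tabularx}{0.95\textwidth}{@{}lY@{}}
\toprule
Symbol & Role\\
\midrule
$\varphi_k$, $M$, $M_i$ & Moment generating functions of $S_k$, $X$ and $X_i$.\\
$R$, $\Gamma$ & $R:=9K^2/(\us\nu)$ and $\Gamma:=6KR$, used in the upper bounds.\\
$\mu_{i,r}$, $x^{(k)}$, $\omega_k$ & Zero measure of $X_i$, its atoms and its weights.\\
$\norm q_1$ & Sum of the absolute coefficients of a polynomial $q$. It is submultiplicative.\\
$V$, $\rho$ & Airy variable, and the radius on which its cumulant generating function is almost cubic.\\
$H^2(P,Q)$ & Squared Hellinger distance $1-\int\sqrt{\mathrm dP\,\mathrm dQ}$.\\
\bottomrule
\end{tabularx}
\end{center}

\section{Non-Gaussianity and complex zeros}

We begin with growth bounds. Let $Z$ be a source and $t$ real. If
$\abs tK\le1$, then $e^x\le x+e^{x^2}$ and Jensen's inequality give
$\E e^{tZ}\le2^{K^2t^2}$. Otherwise $tZ\le K^2t^2/4+Z^2/K^2$ gives
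$\E e^{tZ}\le2e^{K^2t^2/4}$. Both bounds are at most $e^{K^2t^2}$. Since
$\sum_kA_{ik}^2\le1$, it follows that
\begin{equation}\label{eq:growth}
 \abs{\varphi_k(u)}\le e^{K^2\abs u^2},\qquad
 \abs{M_i(u)}\le e^{K^2\abs u^2}\qquad(u\in\C).
\end{equation}
Conversely, averaging over $t=\sqrt{2s}\,G$ with $G$ standard Gaussian shows
that
\begin{equation}\label{eq:square}
 \E e^{tY}\le e^{\lambda t^2}\ \ (t\in\R)
 \quad\Longrightarrow\quad
 \E e^{sY^2}\le(1-4s\lambda)^{-1/2}\ \ (0\le4s\lambda<1).
\end{equation}

\begin{lemma}[A non-Gaussian source has a nearby zero]\label{lem:zero}
If $Z$ is a source with $\NG(Z)\ge\nu$, then $\varphi(z)=\E e^{zZ}$ vanishes
somewhere in $\abs z\le9K^2/\nu$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ has no zero in $\abs z\le r$. There
$\psi=\log\varphi=z^2/2+\sum_{s\ge3}\psi_sz^s$ is holomorphic and
$\re\psi\le K^2r^2$. The Borel--Carath\'eodory coefficient inequality gives
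$\abs{\psi_s}\le2K^2r^{2-s}$. For real $\abs t\le r/2$, both $\psi(\ii t)$ and
$-t^2/2$ have nonpositive real part, so
\[
 \abs{\varphi(\ii t)-e^{-t^2/2}}\le\abs{\psi(\ii t)+t^2/2}\le4K^2\abs t^3/r .
\]
For $\abs t>r/2$ the left side is at most $2\le4\abs t/r$. Integration gives
$\NG(Z)\le4(K^2\sqrt{15/8}+\sqrt{1/2})/r<9K^2/r$. Hence $r<9K^2/\nu$.
\end{proof}

The next lemma is a version of the minimum modulus theorem
\cite[Chapter~I]{Levin}.

\begin{lemma}[Few zeros and a good circle]\label{lem:entire}
Let $F$ be entire, with $F(0)=1$ and $\abs{F(u)}\le e^{K^2\abs u^2}$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $F$ has at most $e^2K^2r^2$ zeros in $\abs u\le r$. In particular it has
none in $\abs u<1/(eK)$.
\item Some $r\in[R,2R]$ satisfies $\min_{\abs u=r}\abs{F(u)}\ge e^{-512K^2R^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Jensen's formula on the circle of radius $er$. For (b), divide $F$
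by the Blaschke factors $4R(u-\zeta)/(16R^2-\overline\zeta u)$ of its zeros in
$\abs u<4R$. There are at most $120K^2R^2$ of them. The quotient $F_0$ has no
zero in this disc, and $\abs{F_0(0)}\ge1$, $\abs{F_0}\le e^{16K^2R^2}$.
Harnack's inequality for $16K^2R^2-\log\abs{F_0}$ gives
$\log\abs{F_0}\ge-32K^2R^2$ on $\abs u\le2R$. On $\abs u=r\le2R$, each Blaschke
factor has modulus at least $\abs{r-\abs\zeta}/(6R)$. The average of the
logarithm of this quantity over $r\in[R,2R]$ is at least
$-\log6+\int_{-1/2}^{1/2}\log\abs x\dd x>-4$. So for some $r$ the logarithms
sum to at least $-480K^2R^2$.
\end{proof}

\section{An exact moment identity}

The function $M_i(u)=\prod_k\varphi_k(A_{ik}u)$ inherits each of its zeros from
a source. We now record which source it came from. Call $r\in(R,2R]$
\emph{admissible} for $i$ if $M_i$ has no zero on $\abs u=r$. For such $r$, let
$\omega_k$ be the number of zeros of $u\mapsto\varphi_k(A_{ik}u)$ in
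$\abs u<r$. If $\omega_k>0$, then $A_{ik}\ne0$. Define the \emph{zero measure}
on $\R^p$ by
\[
 \mu_{i,r}:=\sum_{k:\,\omega_k>0}\omega_k\,\delta_{x^{(k)}},\qquad
 x^{(k)}:=A_{\cdot k}/A_{ik}.
\]

\begin{lemma}[Geometry of the zero measure]\label{lem:geom}
Assume (M1) and (M2), and let $w^\star$ be row $i$ of $I-B$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The total mass is at most $30K^2R^2$, and all atoms lie in
$[-\Gamma,\Gamma]^p$.
\item $\omega_i\ge1$ and $w^\star\cdot x^{(i)}=1$. The vector $x^{(i)}$ is
supported on $i$ and its descendants.
\item $w^\star\cdot x^{(k)}=0$ if $k\notin\cI(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mass bound is Lemma~\ref{lem:entire}(a) for $M_i$. The same lemma for
$\varphi_k$ shows that $\omega_k>0$ forces $2R\abs{A_{ik}}\ge1/(eK)$. Since
$\abs{A_{jk}}\le1$, this proves (a). Lemma~\ref{lem:zero} and
$A_{ii}=\sigma_i\ge\us$ give $\omega_i\ge1$. The remaining claims hold because
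$x^{(i)}$ is column $i$ of $(I-B)^{-1}$ and
$w^\star\cdot A_{\cdot k}=\Theta_{ik}$.
\end{proof}

The measure is defined through the unknown sources, but its moments depend only
on the law of $X$.

\begin{theorem}[Moments of the zero measure]\label{thm:identity}
Let $r$ be admissible for $i$, and let $\alpha$ be a multi-index with
$\abs\alpha=s\ge1$. Then
\begin{equation}\label{eq:identity}
 \int x^\alpha\dd\mu_{i,r}(x)
 =\frac{(-1)^{s-1}}{(s-1)!}\,\frac1{2\pi\ii}\oint_{\abs u=r}
 u^{s-1}\,(\partial^\alpha\log M)(ue_i)\dd u .
\end{equation}
The total mass is the moment with $\alpha=e_i$.
\end{theorem}

\begin{proof}
Independence gives $M(z)=\prod_k\varphi_k(A_{\cdot k}\cdot z)$. With
$\chi_k=\varphi_k'/\varphi_k$, on the circle we therefore have
\[
 (\partial^\alpha\log M)(ue_i)
 =\sum_k(A_{\cdot k})^\alpha\,\chi_k^{(s-1)}(A_{ik}u).
\]
If $A_{ik}=0$, the $k$th term is constant in $u$ and contributes nothing.
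Otherwise it equals $(A_{\cdot k}/A_{ik})^\alpha$ times the $(s-1)$st
derivative of $f_k'/f_k$, where $f_k(u)=\varphi_k(A_{ik}u)$. Integration by
parts around the closed contour and the argument principle give
\[
 \oint u^{s-1}(f_k'/f_k)^{(s-1)}\dd u
 =(-1)^{s-1}(s-1)!\oint f_k'/f_k\dd u
 =(-1)^{s-1}(s-1)!\,2\pi\ii\,\omega_k .
\]
Summing over $k$ proves \eqref{eq:identity}. The last claim holds because every
atom has $x_i=1$.
\end{proof}

\section{A uniform estimator of the moments}

A moment of degree $D$ involves at most $D+1$ coordinates of $X$. This is why
the dimension enters only through a logarithm.

We use the median-of-means selector \cite{HS}, with the constants from the
proof of \cite[Proposition~9.1]{Jin}. Take $n$ independent copies of a random
element $Y$ of a separable Hilbert space with $\E\norm{Y-\E Y}^2\le v^2$, and
form $J$ block means, where $8\le J\le n/2$. A measurable rule that uses only
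their pairwise distances selects a block mean within $12v\sqrt{J/n}$ of $\E Y$,
with probability at least $1-e^{-J/32}$.

\begin{proposition}[Moment estimation]\label{prop:est}
For each $D\ge1$ there is $C=C(D,K)$ with the following property. Suppose that
$\eps:=\sqrt{\log(p/\delta)/n}\le e^{-CR^2}$. From the data one can compute, in
polynomial time, radii $\widehat r_i$ and linear functionals $\hL_i$ on real
polynomials of degree at most $D$. Under any model satisfying (M1), with
probability at least $1-\delta$, every $\widehat r_i$ is admissible for $i$ and
\begin{equation}\label{eq:est}
 \Bigl|\hL_i(q)-\int q\dd\mu_{i,\widehat r_i}\Bigr|\le\eta\norm q_1
 \quad\text{for all $i$ and $q$},\qquad \eta:=e^{CR^2}\eps .
\end{equation}
\end{proposition}

\begin{proof}
In this proof $\mathsf E$ denotes a factor $e^{C'R^2}$, where $C'$ depends only
on $D$ and $K$ and may change from line to line. The constant $C$ is chosen
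last. Note that $1/n\le\eps$.

\emph{Tilted moments.} For $\abs\gamma\le D$, put
$F_{i,\gamma}(u)=\E[X^\gamma e^{uX_i}]$, so that $F_{i,0}=M_i$. Let
$\lambda=1/(16K^2)$, and consider the Hilbert space of entire functions
$F=\sum F_su^s$ with $\norm F^2=\sum s!\,\lambda^s\abs{F_s}^2<\infty$. In it,
\[
 \langle e^{xu},e^{yu}\rangle=e^{\lambda xy}\quad(x,y\in\R),\qquad
 \abs{F(u)}\le\norm F\,e^{\abs u^2/(2\lambda)} .
\]
By \eqref{eq:growth}, \eqref{eq:square} and H\"older's inequality, the random
function $X^\gamma e^{uX_i}$ has second moment
$\E[X^{2\gamma}e^{\lambda X_i^2}]\le C'$. Hence $F_{i,\gamma}$ and
$F_{i,\gamma}'$ are bounded by $\mathsf E$ on $\abs u\le2R$. Apply the selector
with $J=\lceil32\log(p(p+1)^D/\delta)\rceil$, which is at most $n/2$ when $C$
is large. A union bound over $(i,\gamma)$ shows that, with probability at least
$1-\delta$, the selected block means satisfy
\[
 \sup_{\abs u\le2R}\abs{\widehat F_{i,\gamma}(u)-F_{i,\gamma}(u)}
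 \le\mathsf E\eps\qquad\text{for all }i,\gamma .
\]
We work on this event.

\emph{The circle.} Let $\mathcal U_r$ consist of $n$ equally spaced points on
$\abs u=r$. Among the radii $R(1+s/n)$, $1\le s\le n$, let $\widehat r_i$
maximize $\min_{\mathcal U_r}\abs{\widehat F_{i,0}}$. By
Lemma~\ref{lem:entire}(b) and the bound on $M_i'$, this maximum is at least
$e^{-512K^2R^2}-\mathsf E\eps$. Using the bound on $M_i'$ again, and taking $C$
large, we get
\[
 \min\{\abs{M_i(u)},\abs{\widehat F_{i,0}(u)}\}\ge\tfrac12e^{-512K^2R^2}
 \qquad\text{whenever }\abs u=\widehat r_i .
\]
In particular $\widehat r_i$ is admissible.

\emph{The integral.} By the moment--cumulant formula,
$(\partial^\alpha\log M)(ue_i)$ is a polynomial in the ratios
$F_{i,\gamma}(u)/F_{i,0}(u)$, $\gamma\le\alpha$. Its degree and coefficients
are bounded in terms of $D$. So on the chosen circle the integrand of
\eqref{eq:identity} is $\mathsf E$-Lipschitz, and substituting $\widehat F$ for
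$F$ changes it by at most $\mathsf E\eps$. Define $\hL_i(x^\alpha)$ as the real
part of the Riemann sum for \eqref{eq:identity} over
$\mathcal U_{\widehat r_i}$ after this substitution, or as zero if a
denominator vanishes. Set $\hL_i(1)=\hL_i(x_i)$. The error on each monomial is
at most $\mathsf E\eps$, which gives \eqref{eq:est}.

There are at most $p(p+1)^D$ pairs $(i,\gamma)$. Each $\widehat F_{i,\gamma}$
is a sum of at most $n$ exponentials, and distances between block means are
explicit double sums. The computation is therefore polynomial.
\end{proof}

\section{Recovering ancestors and direction}\label{sec:algorithm}

If $j$ is not a descendant of $i$, the atom $x^{(i)}$ lies on the hyperplane
$x_j=0$. If $i\to j$ is covering, the atoms of the inputs of $i$ stay at
distance $\beta$ from that hyperplane. All other atoms are annihilated by the
linear form $w^\star\cdot x$. We search for a polynomial that certifies the
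second situation.

Let $\ell_*$ be $\ell$ if $\ell<\infty$, and $\lfloor30K^2R^2\rfloor$ if
$\ell=\infty$. By (M3) or Lemma~\ref{lem:geom}(a), at most $\ell_*+1$ inputs of
$i$ have $\omega_k>0$. Use Proposition~\ref{prop:est} with $D=2\ell_*+5$, and
put
\[
 \overline w:=1+\overline a,\qquad
 \vartheta:=\frac{\beta^{2\ell_*+1}}{2\,\overline w^{\,3}(2\Gamma)^{\ell_*}},
 \qquad
 \mathcal T:=\{\pm(\beta+s/n):s=0,1,\dots\}\cap[-\Gamma,\Gamma].
\]
For $j\ne i$ and $U\subset[p]\setminus\{i\}$, we say that
$\mathsf{Test}(i,j,U)$ \emph{passes} if there are
$t_0,\dots,t_{\ell_*}\in\mathcal T$ and $w\in\R^p$ with
\[
 w_i=1,\qquad\operatorname{supp}w\subset U\cup\{i\},\qquad
 \norm w_1\le\overline w,
\]
such that $g(y)=\prod_{s}(y-t_s)$ satisfies
\begin{equation}\label{eq:test}
 \bigl|\hL_i\bigl((w\cdot x)\,g(x_j)\,x_{j_1}x_{j_2}x_{j_3}x_j^s\bigr)\bigr|
 \le\vartheta\qquad(j_1,j_2,j_3\in[p],\ 0\le s\le\ell_*).
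\end{equation}
For each choice of the roots this is a linear feasibility problem in $w$.

\begin{lemma}[Soundness and completeness]\label{lem:test}
There is $C$, depending only on $\ell_*$ and \eqref{eq:fixed}, such that the
following holds on the event of Proposition~\ref{prop:est} whenever
$\eta\le\beta^{2\ell_*+1}R^{-C}$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $U$ contains no descendant of $i$ and $\mathsf{Test}(i,j,U)$ passes,
then $i\prec j$.
\item If $i\to j$ is covering and $U$ contains the observed parents of $i$,
then $\mathsf{Test}(i,j,U)$ passes.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\mu_{i,\widehat r_i}$.

(a) Suppose that the test passes with $(w,g)$ and that $i\not\prec j$. By
Lemma~\ref{lem:geom}(b), we have $x^{(i)}_j=0$ and
$w\cdot x^{(i)}=w^\star\cdot x^{(i)}=1$. Let $f$ be the monic polynomial whose
roots are the values $x_j^{(k)}$ with $k\in\cI(i)$, $\omega_k>0$ and
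$\abs{x_j^{(k)}}\ge\beta$. The input $k=i$ is not among these, so
$\deg f\le\ell_*$ and $\norm f_1\le(2\Gamma)^{\ell_*}$. Put
\[
 q(x):=(w\cdot x)^2(w^\star\cdot x)^2g(x_j)f(x_j).
\]
By Lemma~\ref{lem:geom}(c) and the choice of $f$, the polynomial $q$ vanishes
at every atom with $\abs{x_j}\ge\beta$. The polynomial $gf$ has no root in
$(-\beta,\beta)$, so the remaining atoms all contribute with the same sign.
Keeping only $x^{(i)}$ gives
\[
 \Bigl|\int q\dd\mu\Bigr|\ge\omega_i\abs{g(0)f(0)}\ge\beta^{2\ell_*+1}.
\]
On the other hand, expand $(w\cdot x)(w^\star\cdot x)^2f(x_j)$ into monomials
and apply \eqref{eq:test}. This gives
$\abs{\hL_i(q)}\le\overline w^{\,3}(2\Gamma)^{\ell_*}\vartheta
=\beta^{2\ell_*+1}/2$. Since
$\norm q_1\le\overline w^{\,4}(2\Gamma)^{2\ell_*+1}$, these two bounds
contradict \eqref{eq:est} when $C$ is large.

(b) Take $w=w^\star$. For $k\in\cI(i)$ with $\omega_k>0$, condition (M4) and
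Lemma~\ref{lem:geom}(a) give $\beta\le\abs{x_j^{(k)}}\le\Gamma$. Choose the
roots of $g$ so that each of these values is within $1/n$ of a root. At every
atom, either $w^\star\cdot x=0$ or $\abs{g(x_j)}\le(2\Gamma)^{\ell_*}/n$.
Therefore the left side of \eqref{eq:test} is at most
\[
 30K^2R^2\cdot\overline w\,\Gamma^{\ell_*+4}(2\Gamma)^{\ell_*}n^{-1}
 +\eta\,\overline w(2\Gamma)^{\ell_*+1}.
\]
Since $1/n\le\eta$, this is at most $\vartheta$ when $C$ is large.
\end{proof}

\paragraph{The algorithm.}
Start from the empty relation and perform $p$ rounds. In each round, run
$\mathsf{Test}(i,j,U_i)$ for all $i\ne j$, where $U_i$ is the set of other
nodes that currently precede $i$. Add the pairs $(i,j)$ that pass, and take the
transitive closure.

\begin{proposition}[Upper bound for ancestral relations]\label{prop:upper}
There is $C$, depending only on $\ell_*$ and \eqref{eq:fixed}, such that if
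$n\ge e^{CR^2}\beta^{-(4\ell_*+2)}\log(p/\delta)$, then the algorithm returns
$\prec$ with probability at least $1-\delta$ under every model in
$\cP_{p,\ell}(\beta,\nu)$.
\end{proposition}

\begin{proof}
For large $C$, the hypotheses of Proposition~\ref{prop:est} and
Lemma~\ref{lem:test} hold. If the current relation is contained in $\prec$,
then $U_i$ contains no descendant of $i$. By Lemma~\ref{lem:test}(a), the
relation therefore stays inside $\prec$ throughout.

Fix a topological order. We claim that after round $t$ the relation contains
all covering edges that leave the first $t$ nodes. Assume this for $t-1$, and
let $i$ be the $t$th node. Each ancestor of $i$ is joined to $i$ by covering
edges that leave earlier nodes. So $U_i$ contains all ancestors of $i$, and
Lemma~\ref{lem:test}(b) proves the claim for $t$. After $p$ rounds the relation
equals $\prec$.
\end{proof}

The algorithm solves at most $p^3\abs{\mathcal T}^{\ell_*+1}$ linear programs
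of polynomial size. Here $\abs{\mathcal T}\le2\Gamma n+2$, and $\Gamma\le n$ in
the stated range of $n$. So it is polynomial for fixed $\ell_*$.

When an edge is known to exist, we may look from either endpoint. The
confounders cannot all obstruct both views, and this lowers the exponent.

\begin{proposition}[Upper bound for direction]\label{prop:upperdir}
For $\ell<\infty$,
$N_\ell^{\rm dir}\le e^{CR^2}\beta^{-(2\ell+2)}\log(1/\delta)$, where $C$
depends only on $\ell$ and \eqref{eq:fixed}.
\end{proposition}

\begin{proof}
Given a model and admissible radii, let $\lambda_1$ be the image of
$\mu_{1,r_1}$ under $x\mapsto x_2$, and $\lambda_2$ the image of $\mu_{2,r_2}$
under $x\mapsto x_1$. Record their moments of orders at most $2\ell+2$. Let
$\mathcal M_\to$ and $\mathcal M_\leftarrow$ be the sets of moment vectors that
arise from models with edge $1\to2$ and $2\to1$, respectively. We show that
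their distance in the maximum norm is at least
\begin{equation}\label{eq:sep}
 \beta^{\ell+1}(2\Gamma)^{-(2\ell+2)} .
\end{equation}
By Proposition~\ref{prop:est}, it then suffices to select the set that is
nearer to the estimated moments.

Take a forward model $(A,\lambda_1,\lambda_2)$ and a reverse model
$(A',\lambda_1',\lambda_2')$. In the forward model $A_{1k}\ne0$ exactly for the
inputs of node $1$. In the reverse model $A'_{2k}\ne0$ exactly for the inputs
of node $2$. Let $\mathcal S$ be the set of slopes $A_{2k}/A_{1k}$ and
$A'_{2k}/A'_{1k}$ of these inputs. By (M3) and (M4), it consists of at most
$2\ell+2$ nonzero real numbers. The nonzero atoms of $\lambda_1+\lambda_1'$ lie
in $\mathcal S$, and those of $\lambda_2+\lambda_2'$ lie in $1/\mathcal S$. One
of these two sets has at most $\ell+1$ elements of modulus less than one. By
symmetry, assume that it is $\mathcal S$.

Let $q$ be the monic polynomial with a simple root at each atom of
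$\lambda_1+\lambda_1'$ of modulus at least $\beta$. Then
$\abs{q(0)}\ge\beta^{\ell+1}$ and $\norm q_1\le(2\Gamma)^{2\ell+2}$. Condition
(M4) gives $\int q\dd\lambda_1=0$. The measure $\lambda_1'$ has mass at least
one at $0$ by Lemma~\ref{lem:geom}(b), and $q$ has constant sign on
$(-\beta,\beta)$. Hence $\abs{\int q\dd\lambda_1'}\ge\beta^{\ell+1}$, which
proves \eqref{eq:sep}.
\end{proof}

\section{Sources with an almost cubic cumulant generating function}
\label{sec:airy}

We turn to lower bounds. An exponentially tilted Airy function has an exactly
cubic cumulant generating function, but it takes negative values. We cut off
the part where it does. We use the following standard facts
\cite[Chapter~9, in particular (9.10.13)]{DLMF}: $\abs{\Ai}\le1$ on $\R$,
$\Ai>0$ on $[0,\infty)$, and
\[
 \int_\R e^{sx}\Ai(x)\dd x=e^{s^3/3}\qquad(\re s>0).
\]

\begin{lemma}[The Airy variable]\label{lem:airy}
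There is an absolute constant $\rho_0$ such that for every $\rho\ge\rho_0$
there are a centered variable $V$ of variance one and a number
$\kappa\in[1/(125\rho),1/(24\rho)]$ with the following properties. For real
$t$, $\E e^{tV}\le e^{32t^2}$. For complex $\abs z\le\rho$,
\begin{equation}\label{eq:cubic}
 \mathcal E(z):=e^{-z^2/2}\,\E e^{zV}=\exp\{\kappa z^3+\mathfrak e(z)\},
 \qquad\abs{\mathfrak e(z)}\le e^{-\rho^2}\abs z^3,
\end{equation}
where $\mathfrak e$ is holomorphic.
\end{lemma}

\begin{proof}
Define $a$ by $a^{3/2}=8\rho$, and put $I(s)=\int_0^{4a^2}e^{sx}\Ai(x)\dd x$.
Let $\abs{s-a}\le a/8$. The omitted integral over $x<0$ has modulus at most
$1/\re s\le1$. The omitted integral over $x>4a^2$ has modulus at most
\[
 e^{-7a^3/2}\int_0^\infty e^{2ax}\Ai(x)\dd x\le e^{-7a^3/2}(e^{8a^3/3}+1)\le1 .
\]
Also $\re s^3\ge(2-(9/8)^3)a^3\ge a^3/2$. Hence
$I(s)=e^{s^3/3}(1+O(e^{-a^3/6}))$, uniformly on this disc.

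Let $T$ have density $e^{ax}\Ai(x)/I(a)$ on $[0,4a^2]$. For $\abs y\le a/8$,
\[
 \log\E e^{yT}=a^2y+ay^2+y^3/3+O(e^{-a^3/6}),
\]
with a holomorphic remainder. Cauchy's estimates give $v:=\Var T\in[a,3a]$. Put
$V=(T-\E T)/\sqrt v$ and $\kappa=1/(3v^{3/2})$, which lies in the stated
interval. For $\abs z\le\rho$ we have $\abs z/\sqrt v\le a/8$. The function
$\mathfrak e(z)$ is the remainder at $y=z/\sqrt v$ minus its quadratic Taylor
polynomial. It is therefore $O(e^{-a^3/6})$ and vanishes to third order at $0$.
Since $a^3=64\rho^2$, Schwarz's lemma gives \eqref{eq:cubic}.

For real $\abs t\le\rho$, \eqref{eq:cubic} gives $\E e^{tV}\le e^{t^2}$. For
$\abs t>\rho$, use $\abs V\le4a^2/\sqrt a=32\rho$.
\end{proof}

Enlarge $\rho_0$ so that $\rho_0\ge1$, $e^{-\rho^2}\le\kappa/2$ and
$2\rho^3e^{-\rho^2}\le e^{-\rho^2/2}$ for $\rho\ge\rho_0$. Put
\[
 \tau_1:=\min\{1,(K-K_{\rm G})/14\},\qquad\tau_2:=\us/24 .
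\]
Below, all copies of $V$ and all Gaussian variables are independent.

\begin{lemma}[Admissible sources]\label{lem:source}
Let $\theta_j\ge0$ be finitely many numbers with $\sum\theta_j^2\le\tau_1^2$.
Then $Y=\sum\theta_jV_j+(1-\sum\theta_j^2)^{1/2}G$, with $G$ standard Gaussian,
is a source. Moreover $\NG(Y)\ge c\rho^{-1}\sum\theta_j^3$ for an absolute
constant $c>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:square}, $\norm{\sum\theta_jV_j}_{\psi_2}\le14\tau_1$, so
$\norm Y_{\psi_2}\le K$. For real $\abs t\le1$, \eqref{eq:cubic} gives
$\E e^{\ii tY}=e^{-t^2/2}e^{y(t)}$ with
$\frac12\kappa\abs t^3\sum\theta_j^3\le\abs{y(t)}\le\frac12$. Use
$\abs{e^y-1}\ge\abs y/2$ and integrate over $\abs t\le1$.
\end{proof}

For a finite list $\cC$ of vectors in $\R^2$, with repetitions allowed, and a
matrix $\Sigma\succeq\sum_{\bc\in\cC}\bc\bc^\top$, let $P(\cC,\Sigma)$ be the
law of $\sum_{\bc\in\cC}\bc V_{\bc}$ plus the centered Gaussian vector that
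makes the total covariance equal to $\Sigma$. The next lemma lets us multiply
the exponential gain in $\rho$ by a polynomial gain in a second parameter.

\begin{lemma}[Hellinger bound]\label{lem:close}
Let $\cC_0(b)$ and $\cC_1(b)$ be finite lists of vectors in $\C^2$ that are
holomorphic in $b$ near $\abs b\le b_1$ and real for real $b$. Suppose that
$\sum_{\bc\in\cC_\iota(b)}\abs\bc^2\le\tau_2^2$ on this disc, for $\iota=0,1$.
Put
\[
 \pi_s(b,z):=\sum_{\bc\in\cC_0(b)}(\bc\cdot z)^s
 -\sum_{\bc\in\cC_1(b)}(\bc\cdot z)^s .
\]
Suppose that $\pi_3\equiv0$, and that $\pi_s(b,z)=O(b^k)$ as $b\to0$ for each
$s\ge4$ and each $z$. Then for $0<b\le b_1$ and $\Sigma\succeq\us^2I$,
\[
 H^2\bigl(P(\cC_0(b),\Sigma),P(\cC_1(b),\Sigma)\bigr)
 \le12\,e^{-2\tau_2^2\rho^2}(b/b_1)^{2k}.
\]
\end{lemma}

\begin{proof}
\emph{Generating functions.} For complex $\abs b\le b_1$, put
$\mathcal E_\iota(b,z)=\prod_{\bc\in\cC_\iota(b)}\mathcal E(\bc\cdot z)$. Since
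$\abs{\mathcal E(z)}\le e^{33\abs z^2}$, we have
$\abs{\mathcal E_\iota}\le e^{33\tau_2^2\abs z^2}$. If $\abs z\le\rho$, then
\eqref{eq:cubic} and $\pi_3=0$ give
$\abs{\log(\mathcal E_1/\mathcal E_0)}\le2\rho^3e^{-\rho^2}\le e^{-\rho^2/2}$.
If $\abs z>\rho$, then $1\le e^{\tau_2^2(\abs z^2-\rho^2)}$. In both cases
\[
 \abs{\mathcal E_0-\mathcal E_1}\le2e^{-\tau_2^2\rho^2}e^{34\tau_2^2\abs z^2}.
\]
For small $z$, the function $\log(\mathcal E_0/\mathcal E_1)$ is a series in
the $\pi_s$, $s\ge4$, that converges uniformly in $b$. So
$\mathcal E_0-\mathcal E_1$ vanishes to order $k$ at $b=0$. By analytic
continuation in $z$, this holds for every $z$. Schwarz's lemma in $b$ now gives
\begin{equation}\label{eq:schwarz}
 \abs{\mathcal E_0(b,z)-\mathcal E_1(b,z)}\le\Delta\,e^{34\tau_2^2\abs z^2},
 \qquad\Delta:=2e^{-\tau_2^2\rho^2}(\abs b/b_1)^k .
\end{equation}

\emph{Densities.} Fix real $b$ and put $\Sigma_0=\frac34\Sigma$. Because
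$\sum\bc\bc^\top\preceq\Sigma/4$, the map $\Sigma_0^{-1/2}$ sends
$P(\cC_\iota(b),\Sigma)$ to the law of $G+U_\iota$. Here $G$ is standard
Gaussian in $\R^2$, and $U_\iota$ is independent of $G$, centered, and has
covariance $I/3$. Its moment generating function is
$e^{z\cdot z/6}\mathcal E_\iota(b,\Sigma_0^{-1/2}z)$. Since
$34\tau_2^2\cdot4/(3\us^2)\le1/12$, this has modulus at most $e^{\abs z^2/4}$.
By \eqref{eq:schwarz}, the difference $F=\sum F_\alpha z^\alpha$ of the two
moment generating functions satisfies $\abs{F(z)}\le\Delta e^{\abs z^2/4}$.

Let $\phi$ be the density of $G$. By Jensen's inequality, the density of
$G+U_\iota$ satisfies
\[
 p_\iota(x)=\phi(x)\,\E e^{x\cdot U_\iota-\abs{U_\iota}^2/2}\ge e^{-1/3}\phi(x).
\]
For independent copies,
$\int p_\iota p_{\iota'}/\phi=\E e^{U_\iota\cdot U'_{\iota'}}$. The exponential
may be expanded termwise, because $\E e^{\abs{U_\iota}^2/2}<\infty$ by the
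argument for \eqref{eq:square}. Hence
\[
 \int\frac{(p_0-p_1)^2}{\phi}
 =\sum_\alpha\frac{(\E U_0^\alpha-\E U_1^\alpha)^2}{\alpha!}
 =\sum_\alpha\alpha!\,\abs{F_\alpha}^2
 =\frac1{\pi^2}\int_{\C^2}\abs{F(z)}^2e^{-\abs z^2}\dd z\le4\Delta^2 .
\]
Finally, $H^2\le\frac12\int(p_0-p_1)^2/p_0\le2e^{1/3}\Delta^2\le3\Delta^2$.
\end{proof}

\section{Matching lower bounds}\label{sec:lower}

It remains to place the sources so that their power sums cancel to high order.
Put
\[
 \sigma_*^2:=(1+\us^2)/2,\qquad\tau:=\tfrac12\min\{\sigma_*\tau_1,\tau_2\}.
\]

\begin{lemma}[Finite difference nodes]\label{lem:nodes}
For each $k\ge2$ there are integers $0=x_0<1=x_1<x_2<\dots<x_k$ and positive
integers $m_0,\dots,m_k$ such that $\sum_j(-1)^jm_jx_j^s=0$ for $0\le s<k$.
They can be chosen so that $\sigma_*^2\min\{m_0,m_1\}>\us^2m$, where
$m:=\sum_{j\text{ even}}m_j=\sum_{j\text{ odd}}m_j$.
\end{lemma}

\begin{proof}
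Let $x_j=(j-1)T$ for $j\ge2$, with $T$ a large integer. Take $m_j$ proportional
to $\prod_{i\ne j}\abs{x_j-x_i}^{-1}$ and clear denominators. The identities
say that a divided difference of order $k$ annihilates polynomials of lower
degree. As $T\to\infty$, the product has order $T^{1-k}$ for $j=0,1$ and order
$T^{-k}$ otherwise. So $m_0/m$ and $m_1/m$ tend to one.
\end{proof}

A \emph{design of order $k$ with $h$ confounders} consists of two families
$(x_{\iota j},m_{\iota j})_{j=0}^h$, $\iota=0,1$, of real slopes and positive
integer weights. We require that $x_{00}=0$, $x_{10}=1$, $x_{1j}\ge1$, and
\[
 \sum_jm_{0j}x_{0j}^s=\sum_jm_{1j}x_{1j}^s\quad(0\le s<k),\qquad
 \sigma_*^2m_{\iota0}>\us^2m,
\]
where $m$ is the common total weight.

\begin{lemma}[Two designs]\label{lem:designs}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For each $\ell\ge1$ there is a design of order $2\ell+1$ with $\ell$
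confounders.
\item For each $h\ge2$ there is a design of order $h+1$ with $h$ confounders
and $m=(T+1)h$, where $T$ depends only on $\us$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), separate the even and odd indices in Lemma~\ref{lem:nodes} with
$k=2\ell+1$. For (b), choose an integer $T$ with $\sigma_*^2T>\us^2(T+1)$. Give
weight $Th$ to the index $j=0$ and weight one to the others. The map from
$t\in\R^h$ to its first $h$ power sums has an invertible Jacobian at
$(1,\dots,h)$. So for small $\epsilon\in(0,1/2)$ there are $t_j\ge1/2$ with
$\sum_{j=1}^ht_j^s=\sum_{j=1}^hj^s-Th\epsilon^s$ for $1\le s\le h$. Take
$x_{0j}=j/\epsilon$ and $x_{1j}=t_j/\epsilon$ for $j\ge1$.
\end{proof}

\begin{proposition}[An edge against pure confounding]\label{prop:edge}
There is $c_1>0$, depending only on \eqref{eq:fixed}, with the following
property. For every design of order $k\ge3$ with $h$ confounders there is
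$b_1>0$ such that, whenever $\rho\ge\rho_0$, $\beta\le b_1$ and
$\nu\le c_1/(\rho\sqrt m)$, the class $\cP_{2,h}(\beta,\nu)$ contains a model
with no edge and a model with the edge $1\to2$ whose laws satisfy
\[
 H^2\le12\,e^{-2\tau_2^2\rho^2}(\beta/b_1)^{2k}.
\]
\end{proposition}

\begin{proof}
Let $\cC_\iota(b)$ contain $m_{\iota j}$ copies of $(1,x_{\iota j}b)$ for each
$j$, and $m$ copies of $(0,1)$. Define $\gamma\ge0$ by
$\gamma^3=\abs{\sum_jm_{0j}x_{0j}^3-\sum_jm_{1j}x_{1j}^3}$, so that $\gamma=0$
if $k>3$. Append $(0,\gamma b)$ to the list with the smaller third power sum.
Multiply all vectors by $\tau/\sqrt m$. The binomial theorem gives
$\pi_3\equiv0$ and $\pi_s=O(b^k)$ for $s\ge4$. For small $b_1$ we also have
$\sum\abs\bc^2\le3\tau^2\le\tau_2^2$ on $\abs b\le b_1$. Put
\[
 \Sigma=\sigma_*^2\Bigl\{\sum_j\frac{m_{\iota j}}m
 (1,x_{\iota j}\beta)^{\otimes2}+(0,1)^{\otimes2}\Bigr\}.
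\]
This does not depend on $\iota$, because $k\ge3$. It tends to $\sigma_*^2I$ as
$\beta\to0$, so $\us^2I\preceq\Sigma\preceq I$ for small $b_1$.
Lemma~\ref{lem:close} gives the Hellinger bound.

We check that the two laws come from admissible models. Group the copies of $V$
by direction, and split the Gaussian part along the same directions. Then
$P(\cC_\iota(\beta),\Sigma)$ is the law of
\[
 X_1=\sum_{j=0}^h\xi_j,\qquad
 X_2=\iota\beta X_1+\sum_{j=1}^h(x_{\iota j}-\iota)\beta\,\xi_j+\xi',
\]
with independent $\xi_j$ of variance $\sigma_*^2m_{\iota j}/m$ and $\xi'$ of
variance $\sigma_*^2$. After standardization, each of these variables has the
form in Lemma~\ref{lem:source}, with
\[
 \sum\theta^2\le2\tau^2/\sigma_*^2\le\tau_1^2,\qquad
 \sum\theta^3\ge(\tau/\sigma_*)^3m^{-1/2},
\]
provided that $\gamma b_1\le1$. So each is a source with
$\NG\ge c_1/(\rho\sqrt m)$. Regard $\xi_0$ and $\xi'$ as the disturbances and
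$\xi_1,\dots,\xi_h$ as hidden. Conditions (M1)--(M3) hold if
$b_1\le\overline a$. For $\iota=1$, condition (M4) follows from $x_{1j}\ge1$.
\end{proof}

For direction, each model has one source on a coordinate axis that the other
must imitate. We split the confounders between the two axes.

\begin{proposition}[A forward--reverse pair]\label{prop:pair}
For each $1\le\ell<\infty$ there are $b_1,c_2>0$, depending only on $\ell$ and
\eqref{eq:fixed}, with the following property. If $\rho\ge\rho_0$,
$2\beta\le b_1$ and $\nu\le c_2/\rho$, then $\cP_{2,\ell}(\beta,\nu)$ contains
models with edges $1\to2$ and $2\to1$ whose laws satisfy
\[
 H^2\le12\,e^{-2\tau_2^2\rho^2}(2\beta/b_1)^{2\ell+2}.
\]
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:nodes} with $k=\ell+1$. Put $d_j^\circ=(1,x_jb)$ for odd $j$
and $d_j^\circ=(x_jb,1)$ for even $j$. A bar denotes the exchange of the two
coordinates. For $z=(u,v)$ and every $s$,
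\begin{equation}\label{eq:mirror}
 \sum_jm_j\{(d_j^\circ\cdot z)^s-(\overline{d_j^\circ}\cdot z)^s\}
 =\sum_j(-1)^jm_j\{(v+x_jbu)^s-(u+x_jbv)^s\}=O(b^k).
\end{equation}

We perturb one vector to make the cubic term vanish exactly. Let
$\Phi(y)=(y_1^3-y_2^3,\ y_1^2y_2-y_1y_2^2)$. Then
\[
 (y\cdot z)^3-(\overline y\cdot z)^3
 =\Phi_1(y)(u^3-v^3)+3\Phi_2(y)(u^2v-uv^2),
\]
so \eqref{eq:mirror} gives $\sum_jm_j\Phi(d_j^\circ)=O(b^k)$. The Jacobian of
$\Phi$ at $(1,0)$ is $\operatorname{diag}(3,1)$. With the local holomorphic
inverse, set
\[
 d_1:=\Phi^{-1}\Bigl(\Phi(1,b)-m_1^{-1}\sum_jm_j\Phi(d_j^\circ)\Bigr)
 =(1,b)+O(b^k),
\]
and $d_j:=d_j^\circ$ for $j\ne1$. The vector $d_1$ is real for real $b$, and
$\sum_jm_j\Phi(d_j)=0$. Let $\cC_0(b)$ contain $m_j$ copies of
$\tau d_j/\sqrt m$ for each $j$, and let $\cC_1(b)$ be its mirror image. Then
$\pi_3\equiv0$ and $\pi_s=O(b^k)$. For small $b_1$ we also have
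$\sum\abs\bc^2\le3\tau^2\le\tau_2^2$.

Take $b=2\beta$ and $\Sigma=\sum_jv_jd_jd_j^\top$. Here $v_j=\sigma_*^2m_j/m$
for $j\ge1$, and $v_0$ is chosen to make $\Sigma_{11}=\Sigma_{22}$. This is
possible because $d_0=(0,1)$. As $b\to0$, we have $v_0\to\sigma_*^2m_0/m$ and
$\Sigma\to\sigma_*^2I$. The two laws $P(\cC_\iota(b),\Sigma)$ are mirror images
of each other, and Lemma~\ref{lem:close} gives the Hellinger bound.

It remains to see that $P(\cC_0(b),\Sigma)$ is an admissible forward model. It
is the law of $\sum_jd_j\xi_j$, with independent $\xi_j$ of variance $v_j$. For
small $b_1$, Lemma~\ref{lem:source} shows that each standardized $\xi_j$ is a
source with $\NG\ge c_2/\rho$. Writing $d_j=(d_{j1},d_{j2})$ and
$a=d_{12}/d_{11}$, we have
\[
 X_1=d_{11}\xi_1+\sum_{j=2}^kd_{j1}\xi_j,\qquad
 X_2=aX_1+\xi_0+\sum_{j=2}^k(d_{j2}-ad_{j1})\xi_j .
\]
There are $k-1=\ell$ hidden variables. For small $b_1$, the disturbances
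$d_{11}\xi_1$ and $\xi_0$ have variance above $\us^2$, and
$a=b+O(b^2)\in[\beta,\overline a]$. The hidden variables have slopes $x_jb$ or
$1/(x_jb)$, which are at least $\beta$. So (M1)--(M4) hold.
\end{proof}

\begin{proposition}[From one pair to many variables]\label{prop:testing}
Suppose that two models in $\cP_{2,\ell}(\beta,\nu)$ have different ancestral
relations and laws with $H^2\le\xi\le1/2$. Then
$N^\star_{p,\ell}\ge\log(p/\delta)/(12\xi)$. If both models have an edge, then
also $N^{\rm dir}_\ell\ge\log(1/\delta)/(12\xi)$.
\end{proposition}

\begin{proof}
The Hellinger affinity of the $n$-fold products is at least
$(1-\xi)^n\ge e^{-2n\xi}$. By Le Cam's inequality, the Bayes error for choosing
between the two models under the uniform prior is $e_n\ge\frac14e^{-4n\xi}$.

Form $J=\lfloor p/2\rfloor\ge p/3$ independent pairs of variables, and add an
isolated variable if $p$ is odd. Let each pair follow one of the two models,
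chosen independently and uniformly. Every resulting model lies in
$\cP_{p,\ell}(\beta,\nu)$, and its ancestral relation determines all $J$
choices. The posterior factorizes over the pairs, so no rule succeeds with
average probability above $(1-e_n)^J$. Success probability $1-\delta$ therefore
requires $Je_n\le-\log(1-\delta)\le2\delta$. This gives
\[
 4n\xi\ge\log\frac p{24\delta}\ge\frac13\log\frac p\delta,
\]
because $p/\delta\ge200$. The case $p=2$ proves the statement about direction.
\end{proof}

\section{Proofs of the main theorems and interpretation}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The upper bound is Proposition~\ref{prop:upper}, since $R$ is a constant
multiple of $1/\nu$. For the lower bound, apply Proposition~\ref{prop:edge} to
the design of Lemma~\ref{lem:designs}(a), with $\rho=c_1/(\nu\sqrt m)$. For
small $\nu_0$ we have $\rho\ge\rho_0$, and the constant prefactor can be
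absorbed into the exponent. This gives
$H^2\le\frac1{12}e^{-c/\nu^2}\beta^{4\ell+2}$. Now use
Proposition~\ref{prop:testing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
The upper bound is Proposition~\ref{prop:upperdir}. For small $\nu_0$,
Proposition~\ref{prop:pair} with $\rho=c_2/\nu$ gives
$H^2\le\frac1{12}e^{-c/\nu^2}\beta^{2\ell+2}$. Proposition~\ref{prop:testing}
then gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
For $\ell=\infty$ we have $\ell_*\le C/\nu^2$. The prefactor $e^{CR^2}$ in
Proposition~\ref{prop:upper} now depends only on $\nu$ and \eqref{eq:fixed}, so
it is at most $1/\beta$ for $\beta\le\beta_0(\nu)$. This proves the upper
bound. For the lower bound, take $\rho=\rho_0$ and the design of
Lemma~\ref{lem:designs}(b) with
\[
 h=\Bigl\lfloor\frac{c_1^2}{\rho_0^2(T+1)\nu^2}\Bigr\rfloor ,
\]
which is at least $2$ for small $\nu_0$. Then $\nu\le c_1/(\rho\sqrt m)$.
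Proposition~\ref{prop:edge} gives
$H^2\le C(\nu)\beta^{2h+2}\le\frac1{12}\beta^{2h}$ for $\beta\le\beta_0(\nu)$,
and Proposition~\ref{prop:testing} completes the proof.
\end{proof}

\paragraph{Visible non-Gaussianity is not enough.}
In the hard pairs, every source has a smooth positive density and satisfies
$\NG\ge\nu$, including the hidden ones. The lower bounds therefore also hold
under the classical assumption that all sources are non-Gaussian. In the pairs
used for Theorems~\ref{thm:graph} and~\ref{thm:dir}, the observed variables
have skewness of order $\nu$. So $O(\nu^{-2})$ observations reveal that the
data are not Gaussian, while $e^{c/\nu^2}$ are needed to learn the causal
structure. Passing a test for non-normality is thus no assurance that a
confounded LiNGAM can be learned from the sample at hand.

\paragraph{Why many confounders do not make learning impossible.}
The upper bounds use (M2) only through the existence of a zero within radius
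$R$. A variable of bounded variance has room for only $O(R^2)$ zeros in that
range. Hence only $O(R^2)$ sources can appear in its zero measure, however many
act on it, and the others drop out of \eqref{eq:identity} exactly. This is why
the exponent of $1/\beta$ stops growing at order $\nu^{-2}$.

\paragraph{Existence is harder than direction.}
To imitate an edge, two models can use all $2\ell+2$ inputs of one variable
near a single axis, which cancels the signal to order $\beta^{2\ell+1}$. To
imitate the opposite direction, they must hide a source on each of the two
axes. The signal is then of order $\beta^{\ell+1}$. For small $\beta$, deciding
whether a correlation is causal at all therefore costs $\beta^{-2\ell}$ times
more than orienting an edge that is known to exist.

\begin{thebibliography}{99}\small

\bibitem{CH} M.~Cai and H.~Hara. Learning sparsest linear causal DAGs with
latent confounders via higher-order cumulants. arXiv:2607.05984, 2026.

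\bibitem{Chen} W.~Chen, Z.~Huang, R.~Cai, Z.~Hao and K.~Zhang. Identification
of causal structure with latent variables based on higher order cumulants.
\emph{AAAI}, 2024.

\bibitem{DL} L.~M. Delves and J.~N. Lyness. A numerical method for locating the
zeros of an analytic function. \emph{Math.\ Comp.} 21:543--560, 1967.

\bibitem{EF} A.~Eremenko and A.~Fryntov. Stability in the Marcinkiewicz
theorem. arXiv:2106.14078, 2021.

\bibitem{EK} J.~Eriksson and V.~Koivunen. Identifiability, separability, and
uniqueness of linear ICA models. \emph{IEEE Signal Process.\ Lett.}
11:601--604, 2004.

\bibitem{Genin} K.~Genin. Statistical undecidability in linear, non-Gaussian
causal models in the presence of latent confounders. \emph{NeurIPS}, 2021.

\bibitem{GVX} N.~Goyal, S.~Vempala and Y.~Xiao. Fourier PCA and robust tensor
decomposition. \emph{STOC}, 2014.

\bibitem{HK} P.~Heinrich and J.~Kahn. Strong identifiability and optimal
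minimax rates for finite mixture estimation. \emph{Ann.\ Statist.} 46, 2018.

\bibitem{Hoyer} P.~O. Hoyer, S.~Shimizu, A.~J. Kerminen and M.~Palviainen.
Estimation of causal effects using linear non-Gaussian causal models with
hidden variables. \emph{Internat.\ J.\ Approx.\ Reason.} 49:362--378, 2008.

\bibitem{HS} D.~Hsu and S.~Sabato. Loss minimization and parameter estimation
with heavy tails. \emph{J.\ Mach.\ Learn.\ Res.} 17, 2016.

\bibitem{Jin} J.~Jin. How many samples are needed to determine causal
direction? Sharp minimax bounds for bivariate LiNGAM. arXiv:2608.15840, 2026.

\bibitem{Levin} B.~Ya. Levin. \emph{Distribution of Zeros of Entire Functions}.
American Mathematical Society, 1964.

\bibitem{Marc} J.~Marcinkiewicz. Sur une propri\'et\'e de la loi de Gauss.
\emph{Math.\ Z.} 44:612--618, 1939.

\bibitem{MS} M.~Michelen and J.~Sahasrabudhe. Central limit theorems and the
geometry of polynomials. arXiv:1908.09020, 2019.

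\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}.
\url{https://dlmf.nist.gov}.

\bibitem{OHP} S.~Oh, S.~Han and G.~Park. Optimal estimation of linear
non-Gaussian structure equation models. \emph{AISTATS}, 2025.

\bibitem{Saleh} S.~Salehkaleybar, A.~Ghassami, N.~Kiyavash and K.~Zhang.
Learning linear non-Gaussian causal models in the presence of latent variables.
\emph{J.\ Mach.\ Learn.\ Res.} 21, 2020.

\bibitem{SRD} D.~Schkoda, E.~Robeva and M.~Drton. Causal discovery of linear
non-Gaussian causal models with unobserved confounding. arXiv:2408.04907, 2024.

\bibitem{Shimizu} S.~Shimizu, P.~O. Hoyer, A.~Hyv\"arinen and A.~Kerminen. A
linear non-Gaussian acyclic model for causal discovery.
\emph{J.\ Mach.\ Learn.\ Res.} 7:2003--2030, 2006.

\bibitem{WD} Y.~S. Wang and M.~Drton. Causal discovery with unobserved
confounding and non-Gaussian data. \emph{J.\ Mach.\ Learn.\ Res.} 24, 2023.

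\bibitem{WY} Y.~Wu and P.~Yang. Optimal estimation of Gaussian mixtures via
denoised method of moments. \emph{Ann.\ Statist.} 48, 2020.

\bibitem{Xiao} W.~Xiao, Y.~Fang, H.~Chen, S.~Jia, V.~D. Calhoun and Y.~Bi.
Identifiable but hard to estimate: rotation in equally spaced overcomplete ICA.
arXiv:2611.11852, 2026.

\bibitem{Yeredor} A.~Yeredor. Blind source separation via the second
characteristic function. \emph{Signal Process.} 80:897--902, 2000.

\bibitem{YH} W.~Yu and J.~Honorio. Provable guarantees and efficient learning
of structural equation models with latent confounders. arXiv:2609.18535, 2026.

\end{thebibliography}

\end{document}
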